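\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Scattering by locally perturbed periodic structures]{A short proof of well-posedness for scattering by locally perturbed periodic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper deals with the Helmholtz equation outside a locally perturbed periodic curve or array of obstacles which may support guided waves. Hu and Kirsch showed that, under the Dirichlet or Neumann boundary condition, scattering of point source waves, plane waves and surface waves is well-posed with either of two equivalent open waveguide radiation conditions. We give a short, self-contained proof of this theorem. Uniqueness rests on one form of Green's identity. Existence is carried from the periodic to the perturbed domain by a $2\times2$ matrix of cut-off functions. No layer potentials or boundary operators are needed around the defect, and the spectral assumptions attached to them can be dropped.
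\end{abstract}

\maketitle

\section{Introduction}

A time-harmonic electromagnetic field outside a perfect conductor which is invariant in one direction is governed by the two-dimensional Helmholtz equation. The boundary condition is of Dirichlet kind for TE polarization and of Neumann kind for TM polarization. We consider conductors which are periodic in $x_1$ except for a bounded defect. Periodic structures may carry guided waves, which travel along the structure and decay exponentially away from it; see \cite{BBS}. A radiation condition must then specify which of these waves may be present on each side of the defect.

For penetrable periodic layers such a condition was derived from the limiting absorption principle by Kirsch and Lechleiter \cite{KL}. Local perturbations of the refractive index were treated by Furuya \cite{F} and Kirsch \cite{K22}; see also \cite{KZ}. For Dirichlet curves without guided waves, a Sommerfeld condition was justified in \cite{HLR} and studied further in \cite{Z}. Impenetrable Lipschitz boundaries with guided waves were treated by Hu and Kirsch \cite{HK}. Their uniqueness argument, and their comparison of the two radiation conditions, draw on the asymptotic analysis in \cite{K22,HLR}. For existence they solve three auxiliary problems, invert a single layer operator on an arc around the defect, and construct a Dirichlet-to-Neumann operator on that arc. This construction requires two additional spectral conditions \cite[Assumption 3.6]{HK}.

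Our purpose is to prove the well-posedness theorem of \cite{HK}, that is, Theorems 2.11, 2.16, 4.1, 4.3 and 4.5 there together with their extensions in Section 5, by simpler means and without the additional conditions. The argument differs in three places.
\begin{itemize}
\item[(i)] The radiating and the propagating part of a solution are paired by a symmetric Green's formula. Their energy fluxes have the same sign, so both vanish for a solution of the homogeneous problem. No pointwise estimates enter this step.
\item[(ii)] A matrix of cut-off functions identifies the perturbed problem with the unperturbed one, up to coercive problems on a bounded set and a compact operator. The Fredholm alternative then applies, and it does so for both boundary conditions at once.
\item[(iii)] Each of the two radiation conditions says that a truncation of the radiating part is a volume potential in free space. This gives their equivalence.
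\end{itemize}
Several ideas are borrowed. In the unperturbed problem we follow \cite{K22,HK} in choosing the guided amplitudes so that the remaining source is orthogonal to all modes; Kirsch and Schweizer \cite{KS} give a streamlined functional analytic treatment of closed waveguides. The reduction to a strip is that of \cite{CM}. Lemma \ref{l-cell} is a simple case of the singular perturbation argument of \cite{CK,KL}. The decay rate $|x_1|^{-3/2}$ and its origin in the cut-off values are known from \cite{K22}. The device in (ii) is the excision principle of index theory \cite{GL}, in a matrix form of the kind used in \cite{B}. Everything needed from these sources is proved below. We take for granted only the trace and Rellich theorems, interior elliptic estimates, Fredholm theory, Parseval's identity for the Fourier and Floquet-Bloch transforms, and classical formulas for the fundamental solution.

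Section \ref{s2} contains the radiation conditions, the main theorem and the energy formulas. In Section \ref{s3} we solve the unperturbed problem and compare the two conditions. The perturbed problem and the three kinds of incoming waves are treated in Section \ref{s4}. Section \ref{s5} comments on the Neumann case and covers arrays of obstacles.

\section{Scattering by locally perturbed periodic curves: radiation conditions and energy formulas}\label{s2}

\subsection{Notations}
Fix $k>0$. Let $D\subset\R^2$ be a Lipschitz domain which is $2\pi$-periodic in $x_1$ and satisfies $\{x_2\ge h_0\}\subset D\subset\{x_2>-h_0\}$. Its boundary need not be a graph. We write $K_r=\{|x|<r\}$, and let $\tilde D$ be a Lipschitz domain which coincides with $D$ outside $K_R$. The letter $\Omega$ stands for $D$ or $\tilde D$, and
\[
W_h=\{x\in\Omega:x_2<h\},\qquad Q_h=\{x\in D:0<x_1<2\pi,\ x_2<h\}\quad(h\le\infty).
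\]
Put $V(\Omega)=H^1_0(\Omega)$ in the Dirichlet case and $V(\Omega)=H^1(\Omega)$ in the Neumann case. Let $V_{loc}(\Omega)$ consist of all $u$ with $\chi u\in V(\Omega)$ for every $\chi\in C_0^\infty(\R^2)$. The operator $L=-\Delta-k^2$ and its boundary condition are expressed by
\[
\la Lu,v\ra=\int_\Omega(\nabla u\cdot\nabla\ov v-k^2u\ov v)\,dx
\]
for $u\in V_{loc}(\Omega)$ and $v\in V(\Omega)$ of bounded support. All functionals are antilinear. For smooth real $\eta$ the product rule gives
\begin{equation}\label{comm}
\la L(\eta u),v\ra-\la Lu,\eta v\ra=\int_\Omega\nabla\eta\cdot(u\nabla\ov v-\ov v\nabla u)\,dx .
\end{equation}
We fix a radial $\eta_1\in C_0^\infty(K_2)$ with $\eta_1=1$ on $K_1$ and set $\eta_N(x)=\eta_1(x/N)$. If $v$ has unbounded support, $\la F,v\ra$ means $\lim_{N\to\infty}\la F,\eta_Nv\ra$. We also fix smooth real functions $c,s$ on $\R^2$ with
\begin{equation}\label{cs}
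c^2+s^2=1,\qquad c=0\ \text{ on }K_{R+1},\qquad c=1\ \text{ outside }K_{R+2}.
\end{equation}
Multiplication by $c$ carries functions on $D$ to functions on $\tilde D$ and vice versa. Finally,
\[
\hat w(\omega,t)=\frac1{\sqrt{2\pi}}\int_\R w(x_1,t)e^{-i\omega x_1}dx_1,\qquad
\beta(\omega)=\sqrt{k^2-\omega^2}\quad\text{with }\Re\beta,\ \Im\beta\ge0,
\]
and $\Phi(x)=\frac i4H_0^{(1)}(k|x|)$ is the fundamental solution.

\subsection{The Radiation Conditions And The Main Theorem}
A function $\phi$ is $\alpha$-quasi-periodic if $\phi(x+2\pi e_1)=e^{2\pi i\alpha}\phi(x)$. For $\alpha\in\R$ let $X_\alpha$ be the space of $\alpha$-quasi-periodic $\phi\in V_{loc}(D)$ with $L\phi=0$ which have a Rayleigh expansion
\begin{equation}\label{ray}
\phi(x)=\sum_{n\in\Z}\gamma_n\,e^{i(n+\alpha)x_1+i\beta(n+\alpha)(x_2-h_0)},\qquad x_2>h_0 .
\end{equation}
Its elements are the \emph{modes}. We call $\alpha$ a \emph{propagative wave number} if $X_\alpha\ne\{0\}$, and a \emph{cut-off value} if $\alpha\in\pm k+\Z$. The next two assumptions are those of \cite{HK}, and they are in force throughout.

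\begin{assumption}\label{a1}
$X_\alpha=\{0\}$ whenever $\alpha$ is a cut-off value.
\end{assumption}

The imaginary part of Green's formula over one period gives $\sum_{|n+\alpha|<k}\beta(n+\alpha)|\gamma_n|^2=0$. Hence only terms with $|n+\alpha|>k$ occur in a mode, which therefore decays exponentially as $x_2\to\infty$ together with its derivatives. Define the hermitian form
\begin{equation}\label{B}
B(\phi,\varphi)=-i\int_{Q_\infty}(\ov\varphi\,\partial_1\phi-\phi\,\partial_1\ov\varphi)\,dx,\qquad\phi,\varphi\in X_\alpha .
\end{equation}
In the Dirichlet case it equals $-2i\int_{Q_\infty}\ov\varphi\,\partial_1\phi\,dx$.

\begin{assumption}\label{a2}
$B$ is non-degenerate on every $X_\alpha$.
\end{assumption}

Lemma \ref{l-cell} below, which uses nothing but these assumptions, shows that each $X_\alpha$ is finite dimensional and that there are finitely many propagative wave numbers modulo $1$. For each of them choose any $B$-orthogonal basis of $X_\alpha$. This includes the eigenbases used in \cite{HK}, for every inner product on $X_\alpha$. Collect the bases in one finite family $(\phi_\ell)$ and put $\lambda_\ell=B(\phi_\ell,\phi_\ell)\ne0$.

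Let $\psi_\pm(x_1)$ be smooth real functions with $\psi_\pm=1$ for $\pm x_1\ge\sigma$ and $\psi_\pm=0$ for $\pm x_1\le\sigma-1$, where $\sigma>R+3$. A \emph{propagating part} is a function
\begin{equation}\label{p}
p=\psi_+\sum_{\lambda_\ell>0}a_\ell\phi_\ell+\psi_-\sum_{\lambda_\ell<0}a_\ell\phi_\ell,\qquad a_\ell\in\C .
\end{equation}

\begin{definition}\label{d-rc}
Let $u\in V_{loc}(\Omega)$ and let $Lu$ have bounded support. We say that $u$ satisfies the \emph{open waveguide radiation condition}, or is \emph{outgoing}, if $u=w+p$ with $p$ as in \eqref{p} and
\begin{itemize}
\item[(A)] $w\in H^1(W_h)$ for all $h$, and $\|\partial_t\hat w(\cdot,t)-i\beta\hat w(\cdot,t)\|_{L^2(\R)}\to0$ as $t\to\infty$.
\end{itemize}
It satisfies the \emph{modified} condition if instead
\begin{itemize}
\item[(S)] $(1+x_1^2)^{\rho/2}w\in H^1(W_h)$ for all $h$ and all $\rho<1$, and for every $h>h_0$ we have $w=O(r^{-1/2})$ and $\partial_rw-ikw=o(r^{-1/2})$ as $r=|x|\to\infty$, uniformly in $x_2\ge h$.
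\end{itemize}
\end{definition}

Neither condition depends on the values of $u$ in a bounded set. Nor do they depend on the choice of $\psi_\pm$: another choice changes $w$ by a term which vanishes for large $|x_1|$ and decays exponentially in $x_2$. A \emph{bound state} is a non-trivial $u\in V(\tilde D)$ with $Lu=0$.

\begin{theorem}\label{main}
{\rm(a)} The two radiation conditions are equivalent.

{\rm(b)} Suppose that $\tilde D$ has no bound states. Then for every $F\in V(\tilde D)^*$ of bounded support there is exactly one outgoing $u\in V_{loc}(\tilde D)$ with $Lu=F$. For $F$ supported in a fixed disc, $\|u\|_{H^1(\tilde D\cap K_\varrho)}\le C_\varrho\|F\|$ for every $\varrho$.
\end{theorem}

The scattering problems reduce to part (b); see Theorems \ref{t-point} and \ref{t-plane}.

\subsection{Energy Formulas}
We call a source \emph{admissible} if it has the form $F_0+f$, where $F_0\in V(\Omega)^*$ has bounded support and $f$ is a function which vanishes for large $|x_1|$ and satisfies $|f|\le Ce^{-\delta x_2}$ for some $\delta>0$. A height $h$ is called \emph{large} if $h-1>\max\{h_0,R\}$ and $F_0$ is supported in $K_{h-1}$. By \eqref{comm}, $Lp$ is admissible. Hence so is $Lw$ in Definition \ref{d-rc}. A function $w\in V_{loc}(\Omega)$ is called \emph{radiating} if $Lw$ is admissible and (A) holds.

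\begin{lemma}\label{l-flux}
Every propagating part satisfies
\[
\la Lp,\phi_\ell\ra=-\frac i{2\pi}|\lambda_\ell|\,a_\ell\quad(\text{in }D),\qquad
\Im\la Lp,p\ra=-\frac1{4\pi}\sum_\ell|\lambda_\ell|\,|a_\ell|^2 .
\]
\end{lemma}

\begin{proof}
For $\phi\in X_\alpha$ and $\varphi\in X_{\alpha'}$ put
$j(x_1)=\int_{\{x_2:\,x\in D\}}(\phi\,\partial_1\ov\varphi-\ov\varphi\,\partial_1\phi)\,dx_2$.
If $\psi=\psi(x_1)$ is real and $\psi'\in C_0^\infty(\R)$, then \eqref{comm} gives
\[
\la L(\psi\phi),\varphi\ra=\int_\R\psi'j\,dx_1,\qquad
\la L(\psi\phi),\psi\varphi\ra=\int_\R\psi\psi'j\,dx_1+\int_D(\psi')^2\phi\ov\varphi\,dx .
\]
If $\psi$ itself has compact support, the first expression equals $\ov{\la L\varphi,\psi\phi\ra}=0$. Thus $j$ is constant. It is also $(\alpha-\alpha')$-quasi-periodic, so $j=0$ unless $\alpha-\alpha'\in\Z$. In that case $j$ equals its mean over a period, which is $-\frac i{2\pi}B(\phi,\varphi)$. The claims now follow from $\int\psi_\pm'=\pm1$ and $\int\psi_\pm\psi_\pm'=\pm\frac12$, since $\psi_+$ and $\psi_-$ have disjoint supports and the terms with $(\psi_\pm')^2$ add up to a real number.
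\end{proof}

\begin{lemma}\label{l-rad}
Let $w\in V_{loc}(\Omega)$ belong to $H^1(W_t)$ for all $t$, let $Lw=F_0+f$ be admissible, and let $h$ be large. Put $q(\omega,t)=\int_t^\infty e^{i\beta(\tau-t)}\hat f(\omega,\tau)\,d\tau$.

{\rm(i)} The function $w$ is radiating if and only if
\begin{equation}\label{tbc}
\partial_t\hat w-i\beta\hat w=q
\end{equation}
at $t=h$. In this case \eqref{tbc} holds for all $t\ge h$; that is,
\begin{equation}\label{ext}
\hat w(\omega,t)=e^{i\beta(t-h)}\hat w(\omega,h)+\int_h^te^{i\beta(t-\tau)}q(\omega,\tau)\,d\tau .
\end{equation}

{\rm(ii)} If $w$ is radiating and $p$ is a propagating part, or a mode in the case $\Omega=D$, then
\begin{equation}\label{green}
\la Lw,p\ra=\ov{\la Lp,w\ra},\qquad
\Im\la Lw,w\ra=-\lim_{t\to\infty}\int_{-k}^k\beta\,|\hat w(\omega,t)|^2d\omega .
\end{equation}
\end{lemma}

\begin{proof}
(i) For $t\ge h$ we have $\partial_t^2\hat w+\beta^2\hat w=-\hat f$. Hence the difference $e$ of the two sides of \eqref{tbc} solves $\partial_te=-i\beta e$, and $|e|$ is non-decreasing in $t$. Since $\|q(\cdot,t)\|_{L^2}\le Ce^{-\delta t}$, condition (A) holds exactly when $e=0$.

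(ii) By \eqref{ext}, $\|w(\cdot,t)\|_{L^2}$ is bounded for $t\ge h$. By interior estimates so is the $H^1$-norm of $w$ on the strip $\R\times(t,t+1)$. The $H^1$-norm of $p$ on the part of this strip in $K_{2N}$ is at most $CN^{1/2}e^{-\delta't}$ with $\delta'>0$, and on $W_h\cap K_{2N}$ it is at most $CN^{1/2}$. Since $|\nabla\eta_N|\le C/N$, formula \eqref{comm} yields
\[
\ov{\la Lp,\eta_Nw\ra}-\la Lw,\eta_Np\ra=\int_\Omega\nabla\eta_N\cdot(w\nabla\ov p-\ov p\nabla w)\,dx=O(N^{-1/2}).
\]
This is the first identity. Green's formula in $W_t$ gives
$\Im\la Lw,w\ra=-\lim_{t\to\infty}\Im\int_\R\partial_t\hat w\,\ov{\hat w}\,d\omega$.
Inserting \eqref{tbc} we obtain the second one.
\end{proof}

\begin{theorem}\label{t-prop}
Let $u=w+p$ be outgoing in $\Omega$ with $Lu=0$. Then $p=0$, and $\hat u(\omega,h)=0$ for almost all $|\omega|<k$ when $h$ is large.
\end{theorem}

\begin{proof}
From $Lw=-Lp$ and \eqref{green} we get
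\[
\la Lw,w\ra=-\la Lp,w\ra=-\ov{\la Lw,p\ra}=\ov{\la Lp,p\ra}.
\]
The imaginary part is $\le0$ on the left by \eqref{green}. On the right it is $\frac1{4\pi}\sum|\lambda_\ell||a_\ell|^2$ by Lemma \ref{l-flux}. So $p=0$, and the limit in \eqref{green} vanishes. Now $Lw=0$, and by \eqref{ext} the modulus $|\hat w(\omega,t)|$ is independent of $t\ge h$ for $|\omega|<k$.
\end{proof}

\section{The unperturbed problem}\label{s3}

\subsection{Quasi-Periodic Problems}
Fix $h>h_0$. Let $V^\alpha$ consist of the restrictions to $W_h$ of the $\alpha$-quasi-periodic functions in $V_{loc}(D)$, with the inner product of $H^1(Q_h)$. For $v\in V^\alpha$ put $v^{(n)}=\frac1{\sqrt{2\pi}}\int_0^{2\pi}v(x_1,h)e^{-i(n+\alpha)x_1}dx_1$. Define
\[
\mathfrak a_\alpha(u,v)=\int_{Q_h}(\nabla u\cdot\nabla\ov v-k^2u\ov v)\,dx-i\sum_{n\in\Z}\beta(n+\alpha)\,u^{(n)}\ov{v^{(n)}},
\]
and let $A_\alpha$ be the operator on $V^0$ with $(A_\alpha u,v)=\mathfrak a_\alpha(e^{i\alpha x_1}u,e^{i\alpha x_1}v)$.

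Let $d(\alpha)$ be the distance from $\alpha$ to the cut-off values. We call a function of $\alpha$ with values in a Banach space \emph{tame} if it is continuous, is smooth where $d>0$, and its derivatives of order $j=1,2$ are locally $O(d^{1/2-j})$. Products of tame functions are tame, and so are inverses where they exist. Uniformly in $n\in\Z$ and $t\ge0$ we have, for $j\ge1$,
\begin{equation}\label{beta}
|\partial_\alpha^j\beta(n+\alpha)|\le C_jd^{1/2-j},\qquad
|\partial_\alpha^je^{i\beta(n+\alpha)t}|\le C_j(1+t)^jd^{1/2-j}.
\end{equation}
The volume part of $A_\alpha$ is a polynomial in $\alpha$. Hence $A_\alpha$ is tame.

\begin{lemma}\label{l-cell}
{\rm(i)} $A_\alpha$ is a Fredholm operator of index zero, and $\ker A_\alpha=\ker A_\alpha^*=e^{-i\alpha x_1}X_\alpha|_{W_h}$.

{\rm(ii)} There are finitely many propagative wave numbers modulo $1$.

{\rm(iii)} If $b_\alpha\in V^0$ is tame and $b_\alpha\perp\ker A_\alpha$ for all $\alpha$, then $A_\alpha^{-1}b_\alpha$ extends to a tame function on $\R$.
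\end{lemma}

\begin{proof}
We have $\Re\mathfrak a_\alpha(v,v)\ge\|\nabla v\|^2_{L^2}-k^2\|v\|^2_{L^2}$, so the Fredholm property follows from Rellich's theorem. Continuation by the Rayleigh series identifies the kernel with $X_\alpha$. If $\mathfrak a_\alpha(v,v)=0$, the imaginary part shows that $v^{(n)}=0$ for $|n+\alpha|<k$, and then $\mathfrak a_\alpha(v,\cdot)=\ov{\mathfrak a_\alpha(\cdot,v)}$. Thus $A_\alpha$ and $A_\alpha^*$ have the same kernel.

Let $\hat\alpha$ be propagative. By Assumption \ref{a1}, $A_\alpha$ is smooth near $\hat\alpha$. Write $A'$ for its derivative at $\hat\alpha$. For $\phi,\varphi\in X_{\hat\alpha}$ we claim that
\begin{equation}\label{AB}
(A'e^{-i\hat\alpha x_1}\phi,\,e^{-i\hat\alpha x_1}\varphi)=B(\phi,\varphi).
\end{equation}
Differentiating the volume term produces the part of \eqref{B} over $Q_h$. In the sum only $|n+\hat\alpha|>k$ occurs. With $\mu_n=|\beta(n+\hat\alpha)|$ its derivative is
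\[
\sum_n\frac{n+\hat\alpha}{\mu_n}\,\phi^{(n)}\ov{\varphi^{(n)}}
=\sum_n2(n+\hat\alpha)\,\phi^{(n)}\ov{\varphi^{(n)}}\int_0^\infty e^{-2\mu_nt}dt ,
\]
which is the part of \eqref{B} above $x_2=h$. This proves \eqref{AB}.

Let $P$ be the orthogonal projection onto $\ker A_{\hat\alpha}$, so that $PA_{\hat\alpha}=0$ by (i). Put $N_\alpha=I-P+(\alpha-\hat\alpha)^{-1}P$. Then $N_\alpha A_\alpha$ extends smoothly to $\hat\alpha$, with value $A_{\hat\alpha}+PA'$. This operator has index zero. If it annihilates $v$, then $A_{\hat\alpha}v=0$ and $PA'v=0$, because the two vectors are orthogonal. So $v=0$ by \eqref{AB} and Assumption \ref{a2}. Hence $N_\alpha A_\alpha$ is invertible near $\hat\alpha$, and the propagative wave numbers are isolated. They also form a closed set, which gives (ii). Finally, near $\hat\alpha$,
\begin{equation}\label{inv}
A_\alpha^{-1}b_\alpha=(N_\alpha A_\alpha)^{-1}\Bigl[(I-P)b_\alpha+P\,\frac{b_\alpha-b_{\hat\alpha}}{\alpha-\hat\alpha}\Bigr]
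\end{equation}
is smooth. At all other points $A_\alpha^{-1}$ is tame. This proves (iii).
\end{proof}

\subsection{Existence And Decay}

\begin{theorem}\label{t-unpert}
For every $F\in V(D)^*$ of bounded support there is exactly one outgoing solution $\mathcal RF=w+p$ of $Lu=F$ in $D$. For $F$ supported in a fixed disc, $\mathcal R$ is bounded into $H^1(D\cap K_\varrho)$ for every $\varrho$. Moreover, for every $h$,
\begin{equation}\label{decay}
\|w\|_{H^1(Q_h+2\pi me_1)}\le C_h(1+|m|)^{-3/2},\qquad m\in\Z .
\end{equation}
\end{theorem}

\begin{proof}
If $w$ is radiating, then $\la Lw,\phi_\ell\ra=0$ by \eqref{green}. In view of Lemma \ref{l-flux} we are therefore forced to take
\begin{equation}\label{coef}
a_\ell=\frac{2\pi i}{|\lambda_\ell|}\la F,\phi_\ell\ra .
\end{equation}
With this choice $G=F-Lp$ is an admissible source $F_0+f$ which annihilates all modes. It remains to show that $Lw=G$ has exactly one radiating solution and to estimate it.

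Let $h$ be large and $V_h=V(D)|_{W_h}$. By Lemma \ref{l-rad}(i) and Green's formula, the radiating solutions are the continuations by \eqref{ext} of those $w\in V_h$ which satisfy, for all $v\in V_h$,
\begin{multline}\label{strip}
\int_{W_h}(\nabla w\cdot\nabla\ov v-k^2w\ov v)\,dx-i\int_\R\beta\,\hat w(\omega,h)\ov{\hat v(\omega,h)}\,d\omega\\
=\la F_0,v\ra+\int_{W_h}f\ov v\,dx+\int_\R q(\omega,h)\ov{\hat v(\omega,h)}\,d\omega .
\end{multline}
The Floquet-Bloch transform $v_\alpha=\sum_me^{-2\pi im\alpha}v(\cdot+2\pi me_1)$ maps $V_h$ unitarily onto the square integrable families $v_\alpha\in V^\alpha$, $0<\alpha<1$. It satisfies
\begin{equation}\label{FB}
v(x+2\pi me_1)=\int_0^1e^{2\pi im\alpha}v_\alpha(x)\,d\alpha,\qquad v_\alpha^{(n)}=\hat v(n+\alpha,h).
\end{equation}
Extend $v\in V^\alpha$ to $D$ by setting $E_\alpha v=v$ in $W_h$ and
\[
E_\alpha v=\frac1{\sqrt{2\pi}}\sum_nv^{(n)}e^{i(n+\alpha)x_1}\,\ov{e^{i\beta(n+\alpha)(x_2-h)}},\qquad x_2>h .
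\]
By \eqref{FB} and the definition of $q$, the two sides of \eqref{strip} are $\int_0^1\mathfrak a_\alpha(w_\alpha,v_\alpha)\,d\alpha$ and $\int_0^1\la G,E_\alpha v_\alpha\ra\,d\alpha$. Define $b_\alpha\in V^0$ by $(b_\alpha,v)=\la G,E_\alpha(e^{i\alpha x_1}v)\ra$. Then \eqref{strip} is equivalent to
\[
A_\alpha(e^{-i\alpha x_1}w_\alpha)=b_\alpha\quad\text{for almost all }\alpha .
\]
Since $A_\alpha$ is invertible for almost all $\alpha$, there is at most one solution.

The function $b_\alpha$ is tame by \eqref{beta}, because $G$ vanishes for large $|x_1|$ and the decay of $f$ absorbs the factors $(1+t)^j$. A mode has only evanescent terms, so $E_\alpha\phi=\phi$ for $\phi\in X_\alpha$. Hence $b_\alpha\perp\ker A_\alpha$. By Lemma \ref{l-cell}, $w_\alpha=e^{i\alpha x_1}A_\alpha^{-1}b_\alpha$ is tame with values in $H^1(Q_h)$, and \eqref{FB} defines a solution $w\in V_h$. By \eqref{coef}, $\|b_\alpha\|\le C\|F\|$ on $[0,1]$ and $\|\partial_\alpha b_\alpha\|\le C\|F\|$ near the propagative wave numbers. So \eqref{inv} gives $\|w\|_{H^1(W_h)}\le C\|F\|$, and $\mathcal R$ is bounded as claimed.

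The function $\alpha\mapsto w_\alpha$ is $1$-periodic, since the problem it solves is. For $m\ne0$ an integration by parts in \eqref{FB} gives
\[
w(\cdot+2\pi me_1)=\frac{i}{2\pi m}\int_0^1e^{2\pi im\alpha}\,\partial_\alpha w_\alpha\,d\alpha\quad\text{in }H^1(Q_h).
\]
The set where $d<1/|m|$ contributes $O(|m|^{-1/2})$ to the integral. On the rest we integrate by parts again and obtain the bound
$C|m|^{-1}\bigl(|m|^{1/2}+\int_{d>1/|m|}d^{-3/2}d\alpha\bigr)=O(|m|^{-1/2})$.
This proves \eqref{decay} for all large $h$, and hence for all $h$.
\end{proof}

If $u=w+p$ is outgoing in $\tilde D$, then $cu=cw+p$ is outgoing in $D$. Therefore \eqref{decay} holds, for large $|m|$, for every outgoing function in either domain.

\subsection{Equivalence Of The Radiation Conditions}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $u=w+p$, where $w$ satisfies (A) or (S). In both cases the weighted estimate in (S) holds; for (A) it follows from \eqref{decay}. Let $h$ be large and let $\zeta(x_2)$ be smooth, with $\zeta=0$ for $x_2\le h$ and $\zeta=1$ for $x_2\ge h+1$. Then $z=\zeta w$ is a smooth function on $\R^2$, and
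\[
g:=-(\Delta+k^2)z=\zeta f-2\zeta'\partial_2w-\zeta''w
\]
lies in $L^1(\R^2)$, by the weighted estimate with $\rho>1/2$.

\emph{Step 1: {\rm(A)} holds if and only if $z=\Phi*g$.} The formula $\Phi(x)=\frac i{4\pi}\int_\R\beta^{-1}e^{i\omega x_1+i\beta|x_2|}d\omega$ shows that $\Phi*g$ has the Fourier transform
\[
Y(\omega,t)=\frac i{2\beta}\int_\R e^{i\beta|t-\tau|}\hat g(\omega,\tau)\,d\tau .
\]
For almost every $\omega$, the difference $\hat z-Y$ solves $(\partial_t^2+\beta^2)(\hat z-Y)=0$. For $t<h$ it is a multiple of $e^{-i\beta t}$, so $\hat z-Y=\kappa(\omega)e^{-i\beta t}$ for all $t$. For $t>h+1$ we have $\hat z=\hat w$ and $\partial_tY-i\beta Y=q$. Thus \eqref{tbc} holds there exactly when $\kappa=0$.

\emph{Step 2: {\rm(S)} implies $z=\Phi*g$.} Fix $x$ and write $\Phi=\Phi(x-y)$. For $N>|x|$, Green's formula gives
\[
z(x)=\int\eta_N\Phi g\,dy+\int\partial_r\eta_N\,\bigl[z\,(\partial_r\Phi-ik\Phi)-\Phi\,(\partial_rz-ikz)\bigr]dy,\qquad r=|y| .
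\]
The last integral is bounded by
$C\int_{N<|y|<2N}\bigl(N^{-5/2}|z|+N^{-3/2}|\partial_rz-ikz|\bigr)dy$.
The part with $y_2\ge h+1$ tends to zero by (S). The remaining part tends to zero because $z$ and $\nabla z$ are integrable over the strip $h<y_2<h+1$.

\emph{Step 3: {\rm(A)} implies {\rm(S)}.} By \eqref{decay} and interior estimates, $|w|+|\nabla w|=O(|x_1|^{-3/2})$ as $|x_1|\to\infty$ in every strip $h_1\le x_2\le h_2$ with $h_1>h_0$. It therefore suffices to prove the asymptotics in (S) for $z=\Phi*g$. We also obtain
\[
|g(y)|\le C(1+|y|)^{-3/2}e^{-\delta|y_2|/2}.
\]
Recall that $|\Phi(x)|+|\nabla\Phi(x)|\le C(|x|^{-1/2}+|x|^{-1})$. The region $|x-y|<|x|/2$ thus contributes at most $C|x|^{-3/2}(1+|x|^{1/2})=O(|x|^{-1})$ to $z(x)$ and to $\nabla z(x)$. In the complementary region the kernels $|x|^{1/2}\Phi(x-y)$ and $|x|^{1/2}(\partial_r-ik)\Phi(x-y)$, where now $r=|x|$, are bounded for $|x|\ge1$. The second one tends to zero as $|x|\to\infty$ for each fixed $y$. Since $g\in L^1$, dominated convergence completes the proof.
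\end{proof}

\section{Uniqueness and existence of solutions of the perturbed problem}\label{s4}

In this section $\tilde D$ is assumed to have no bound states.

\subsection{Compactly Supported Sources}

\begin{proof}[Proof of Theorem \ref{main}(b)]
\emph{Uniqueness.} Let $u$ be outgoing with $Lu=0$, and let $h$ be large. By Theorem \ref{t-prop}, $u$ is radiating and $\hat u(\cdot,h)$ vanishes on $(-k,k)$. By \eqref{decay}, $u(\cdot,h)\in L^1(\R)$, so $\hat u(\cdot,h)$ is bounded. Now \eqref{ext} gives
\[
\int_{x_2>h}(|u|^2+|\nabla u|^2)\,dx=\int_{|\omega|>k}\frac{1+\omega^2+|\beta|^2}{2|\beta|}\,|\hat u(\omega,h)|^2d\omega .
\]
This is finite, because $1/|\beta|$ is locally integrable and $u(\cdot,h)\in H^{1/2}(\R)$. Hence $u\in V(\tilde D)$, and $u=0$.

\emph{Existence.} Let $K\supset K_{R+3}$ be a disc which contains the support of $F$. Introduce the closed subspaces
\begin{align*}
Z(\Omega)&=\{z\in V(\Omega):z=0\text{ outside }K\},\\
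S(\Omega)&=\{G\in V(\Omega)^*:\la G,v\ra=0\text{ whenever }v=0\text{ in }\Omega\cap K\}.
\end{align*}
The operator $M=L+k^2+1$ is the Riesz isomorphism from $Z(\Omega)$ onto $Z(\Omega)^*$. With $c,s$ from \eqref{cs} put
\[
J=\begin{pmatrix}c&s\\ s&-c\end{pmatrix},\qquad\text{so that}\quad J^2=I .
\]
Multiplication by $c$ passes from one domain to the other, and multiplication by $s$ maps $V_{loc}(\Omega)$ into $Z(\Omega)$. Hence $J$ defines maps
\[
V_{loc}(D)\times Z(\tilde D)\to V_{loc}(\tilde D)\times Z(D),\qquad
S(D)\times Z(\tilde D)^*\to S(\tilde D)\times Z(D)^*,
\]
the second by acting on test functions. Both are isomorphisms: the inverse is $J$ with the roles of $D$ and $\tilde D$ exchanged.

Given $(G,z)\in S(D)\times Z(\tilde D)$, define
\[
(u,y)=J(\mathcal RG,z)=(c\,\mathcal RG+sz,\ s\,\mathcal RG-cz),\qquad T(G,z)=(Lu,My).
\]
Outside $K$ we have $u=\mathcal RG$. So $u$ is outgoing in $\tilde D$, and $T$ is a bounded operator into $S(\tilde D)\times Z(D)^*$. Using \eqref{comm} to move $c$ and $s$ past $L$ and $M$, we find
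\[
T(G,z)=J(G,Mz)+\mathcal K(G,z).
\]
The components of $\mathcal K(G,z)$ are finite sums of functionals of the forms
\[
v\mapsto\int\chi\,\xi\,\ov v\,dx,\qquad v\mapsto\int\chi\,\xi\,\partial_j\ov v\,dx,\qquad v\mapsto\int\chi\,\partial_j\xi\,\ov v\,dx,
\]
where $\chi\in C_0^\infty(K)$ is fixed and $\xi$ is $\mathcal RG$ or $z$. In each of them $\xi$ or $v$ appears without a derivative, so $\mathcal K$ is compact by Rellich's theorem. Since $(G,z)\mapsto J(G,Mz)$ is an isomorphism, $T$ is a Fredholm operator of index zero.

Suppose that $T(G,z)=0$. Then $u=0$ by uniqueness and $y=0$ because $M$ is injective. Hence $(\mathcal RG,z)=J(u,y)=0$ and $G=L\mathcal RG=0$. Thus $T$ is boundedly invertible. The function $u$ belonging to $(G,z)=T^{-1}(F,0)$ is the required solution, and it satisfies the stated estimate.
\end{proof}

\subsection{Incoming Waves}
By Theorem \ref{main}(a), the next two results hold with either radiation condition.

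\begin{theorem}[Point source waves]\label{t-point}
Let $y\in\tilde D$ and $u^{in}=\Phi(\cdot-y)$. There is exactly one total field $u$ which satisfies the boundary condition and the radiation condition and for which $u-u^{in}$ is an $H^1_{loc}$-solution of the Helmholtz equation in $\tilde D$.
\end{theorem}

\begin{proof}
Take $\chi\in C_0^\infty(\tilde D)$ with $\chi=1$ near $y$. The requirements on $u$ say that $v=u-\chi u^{in}$ is an outgoing solution of $Lv=2\nabla\chi\cdot\nabla u^{in}+u^{in}\Delta\chi$. The right hand side is smooth and compactly supported, so Theorem \ref{main} applies.
\end{proof}

\begin{theorem}[Surface waves and plane waves]\label{t-plane}
{\rm(i)} Let $U\in V_{loc}(D)$ satisfy $LU=0$; for instance, $U$ may be a surface wave $\phi_\ell$. There is exactly one $u\in V_{loc}(\tilde D)$ with $Lu=0$ such that $u-U$ is outgoing away from the defect.

{\rm(ii)} Let $u^{in}=e^{ik(x_1\sin\theta-x_2\cos\theta)}$ with $|\theta|<\pi/2$, and put $\alpha=k\sin\theta$. There is an $\alpha$-quasi-periodic $U\in V_{loc}(D)$ with $LU=0$ such that $U-u^{in}$ has an expansion \eqref{ray}. It is unique up to elements of $X_\alpha$. In particular, if $\alpha$ is not propagative, then the perturbed problem has exactly one solution which away from the defect is the sum of $U$ and an outgoing field.
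\end{theorem}

\begin{proof}
(i) The requirements say that $v=u-cU$ is an outgoing solution of $Lv=-L(cU)$ in $\tilde D$. By \eqref{comm} this source has bounded support.

(ii) Let $\zeta(x_2)$ be smooth, with $\zeta=0$ for $x_2\le h_0$ and $\zeta=1$ for $x_2\ge h_0+1$, and take $h>h_0+1$. Writing $U=\zeta u^{in}+v$, we have to find $v\in V^\alpha$ with
\[
\mathfrak a_\alpha(v,\varphi)=\int_{Q_h}(\Delta+k^2)(\zeta u^{in})\,\ov\varphi\,dx\quad\text{for all }\varphi\in V^\alpha,
\]
and to continue it by its Rayleigh series. The source is $e^{i\alpha x_1}$ times a function of $x_2$ which vanishes below $h_0$. It is orthogonal to $X_\alpha$, because $|\alpha|<k$ and so the term $n=0$ is absent from every mode. Lemma \ref{l-cell}(i) gives the assertion on $U$, and (i) gives the rest.
\end{proof}

For propagative $\alpha$, parts (i) and (ii) together yield the general solution described in \cite[Corollary 4.6]{HK}.

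\section{Neumann curves and periodically arrayed obstacles}\label{s5}

The proofs above cover Neumann curves without change. Two points of formulation deserve mention. First, the form $-2i\int_{Q_\infty}\ov\varphi\,\partial_1\phi\,dx$ is hermitian only up to a boundary term in the Neumann case. We have used its hermitian part \eqref{B}, which is the energy flux. Second, the boundary condition is imposed on $u$. The parts $w$ and $p$ inherit the Neumann condition only off the supports of $\psi_\pm'$. This is why admissible sources were allowed to contain a functional $F_0$.

Now let $D$ be the exterior of a periodic array of Lipschitz obstacles, so that $D\supset\{|x_2|\ge h_0\}$. In the definitions of $W_h$, $Q_h$ and admissible sources replace $x_2$ by $|x_2|$. Impose \eqref{ray}, (A) and (S) both on a function and on its reflection in the $x_1$-axis. All results remain valid for both boundary conditions, because every term on or above the line $x_2=h$ simply acquires a mirror image on or below $x_2=-h$. In detail:
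\begin{itemize}
\item Lemma \ref{l-flux} is unchanged, and Lemma \ref{l-rad}(i) holds in each half-plane. The second formula in \eqref{green} has two limits of the same sign. Both vanish in Theorem \ref{t-prop}.
\item The form $\mathfrak a_\alpha$ contains two sums, and $E_\alpha$ extends in both directions. In \eqref{AB} the second sum supplies the part of $B$ below $x_2=-h$. The proofs of Lemma \ref{l-cell} and Theorem \ref{t-unpert} are otherwise the same.
\item The equivalence of (A) and (S), and the finiteness of the $H^1$-norm in the uniqueness proof, are checked in each half-plane separately. The existence proof uses only Theorem \ref{t-unpert}, uniqueness and Rellich's theorem.
\item In Theorem \ref{t-plane}(ii) we have $U-u^{in}=v-u^{in}$ for $x_2<-h_0$, and this is again a downward Rayleigh series.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BBS} A.-S. Bonnet-Bendhia and F. Starling, Guided waves by electromagnetic gratings and non-uniqueness examples for the diffraction problem, Math. Methods Appl. Sci. 17 (1994), 305--338.

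\bibitem{B} U. Bunke, A $K$-theoretic relative index theorem and Callias-type Dirac operators, Math. Ann. 303 (1995), 241--279.

\bibitem{CM} S. N. Chandler-Wilde and P. Monk, Existence, uniqueness, and variational methods for scattering by unbounded rough surfaces, SIAM J. Math. Anal. 37 (2005), 598--618.

\bibitem{CK} D. Colton and R. Kress, Integral Equation Methods in Scattering Theory, Wiley, New York, 1983.

\bibitem{F} T. Furuya, Scattering by the local perturbation of an open periodic waveguide in the half plane, arXiv:1906.01180.

\bibitem{GL} M. Gromov and H. B. Lawson, Positive scalar curvature and the Dirac operator on complete Riemannian manifolds, Publ. Math. Inst. Hautes \'Etudes Sci. 58 (1983), 83--196.

\bibitem{HK} G. Hu and A. Kirsch, Time-harmonic scattering by locally perturbed periodic structures with Dirichlet and Neumann boundary conditions, arXiv:2402.11230.

\bibitem{HLR} G. Hu, W. Lu and A. Rathsfeld, Time-harmonic acoustic scattering from locally perturbed periodic curves, SIAM J. Appl. Math. 81 (2021), 2569--2595.

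\bibitem{K22} A. Kirsch, A scattering problem for a local perturbation of an open periodic waveguide, Math. Methods Appl. Sci. 45 (2022), 5737--5773.

\bibitem{KL} A. Kirsch and A. Lechleiter, The limiting absorption principle and a radiation condition for the scattering by a periodic layer, SIAM J. Math. Anal. 50 (2018), 2536--2565.

\bibitem{KS} A. Kirsch and B. Schweizer, Periodic wave-guides revisited: Radiation conditions, limiting absorption principles, and the space of bounded solutions, CRC 1173 Preprint 2024/18, Karlsruhe Institute of Technology.

\bibitem{KZ} A. Kirsch and R. Zhang, The PML-method for a scattering problem for a local perturbation of an open periodic waveguide, arXiv:2401.00730.

\bibitem{Z} R. Zhang, The radiation condition for Helmholtz equations above (locally perturbed) periodic surfaces, arXiv:2409.07141.

\end{thebibliography}

\end{document}
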